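\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Renormalized solutions to the damped continuity equation\\ without divergence or growth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuity equation with a rough vector field and an unbounded damping term. Colombo, Crippa and Spirito proved that it has a unique renormalized solution if the field is $BV$, has bounded divergence and satisfies a linear growth condition, and the damping is integrable. We show that solutions exist, with no growth condition, as soon as the divergence and the damping are locally integrable. We identify the exact region where the solution is determined by the initial datum, prove stability there, and give a necessary and sufficient condition for uniqueness. The results hold for systems. With a weighted form of renormalization they extend to singular divergence and to arbitrary measurable damping. The $BV$ regularity enters only through a non-branching property of trajectories, which is also necessary for the weighted theory.
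\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u+\nabla\cdot(bu)=cu &\text{in } Q=(0,T)\times\R^d,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $b$ is a vector field and the coefficient $c$, whatever its sign, is called the damping. For smooth and compactly supported data the method of characteristics gives
\begin{equation}\label{eq:classical}
u(t,X(t,x))=\frac{u_0(x)}{JX(t,x)}\exp\Big(\int_0^t c(\tau,X(\tau,x))\,d\tau\Big),
\end{equation}
where $X$ is the flow of $b$ and $JX$ is its Jacobian.

The theory of DiPerna and Lions \cite{dl} and Ambrosio \cite{amb} extends this formula to Sobolev and $BV$ fields. If $c$ is unbounded, the function in \eqref{eq:classical} need not be locally integrable, and the equation has to be understood in the renormalized sense. Colombo, Crippa and Spirito \cite{ccs} proved, by a logarithmic estimate, that \eqref{eq:classical} is the unique renormalized solution for every measurable $u_0$, provided that $b\in L^1((0,T);BV_\loc)$ and
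\begin{equation}\label{eq:ccs}
\nabla\cdot b\in L^1((0,T);L^\infty),\qquad
\frac{|b|}{1+|x|}\in L^1(Q)+L^1((0,T);L^\infty),\qquad c\in L^1(Q).
\end{equation}

Several of these assumptions have been relaxed, mostly for bounded solutions and bounded or vanishing damping. The divergence may have a part which is in $BMO$ and decays at infinity \cite{mucha,ccs,ccs2}, or is subexponentially integrable \cite{cjmo}; no $L^p$ bound with $p<\infty$ suffices for uniqueness \cite{dl,cjmo}. Ambrosio, Colombo and Figalli construct maximal flows with no growth condition under local bounds on the divergence \cite{acf}, and relate them to renormalized solutions for divergence-free fields \cite{acf2}. Bianchini and Bonicatto \cite{bb} partition space-time into trajectories of a $BV$ field and reduce equations for bounded functions to ODEs along them; see also \cite{abrv}. Crippa, Nobili, Seis and Spirito \cite{cnss} treat fields whose gradient is a singular integral of an $L^1$ function. They point out that their theory of renormalized solutions is confined to divergence-free fields, because their estimate does not allow a source term.

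The notion of renormalized solution makes sense as soon as $b$, $\nabla\cdot b$ and $c$ are locally integrable. We settle existence and uniqueness for $BV$ fields in this generality, with none of the assumptions \eqref{eq:ccs}. A renormalized solution always exists. It is determined by $u_0$ exactly on the set $\cR$ covered by non-concentrating families of trajectories issued from $t=0$. It is unique \emph{if and only if} there is a locally bounded, almost everywhere positive function $\rho$ such that
\[
\partial_t\rho+\nabla\cdot(b\rho)\le a(t)\rho,\qquad
-\frac{x\cdot b}{1+|x|^2}\le a(t)+b_1(t,x)
\]
for some $a\in L^1(0,T)$ and some $b_1$ with $\rho b_1\in L^1(Q)$. Under \eqref{eq:ccs} one can take $\rho=1$.

The proof works for systems, where $c$ is a matrix. It uses the regularity of $b$ only through the fact that non-concentrating families of trajectories do not branch, so it also removes the restriction in \cite{cnss}. If one renormalizes with respect to weights, as is done for nearly incompressible fields \cite{adm}, no assumption at all is needed on $\nabla\cdot b$ or on $c$. In that setting non-branching is equivalent to the existence of a nonvanishing solution.

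Our starting point is the following computation. If $u$ is a renormalized solution, the measures $\mu_t=dx\,\delta_{u(t,x)}(dz)\,e^\ell d\ell$ satisfy
\begin{equation}\label{eq:idea}
\partial_t\mu+\nabla_x\cdot(b\mu)+\nabla_z\cdot\big((c-\nabla\cdot b)z\,\mu\big)-\partial_\ell\big((\nabla\cdot b)\mu\big)=0.
\end{equation}
There is no zero order term in \eqref{eq:idea}. The damping and the divergence have become components of a velocity, and for a velocity local integrability is enough to apply a superposition principle. Non-branching identifies the $x$ component of the resulting curves, and the other components solve linear ODEs. This takes the place of the Gronwall argument of \cite{ccs}. We localize the superposition principle by a compactification, as in \cite{acf2}. An extra variable is also used to represent reaction terms by Almi and Sodini \cite{as} and in the works quoted there, and our Lemma~\ref{lem:transport} is a counterpart of their two-time formula for locally Lipschitz coefficients.

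\smallskip
Section~\ref{sec:statement} contains the definitions and the statements, and Section~\ref{sec:transport} the consequences of \eqref{eq:idea}. Existence and uniqueness are proved in Sections~\ref{sec:ex} and~\ref{sec:un}. Section~\ref{sec:nb} deals with the non-branching condition and Section~\ref{sec:stab} with stability.

\section{Preliminaries and statement of the main results}\label{sec:statement}

The subscript $\loc$ always refers to bounded sets. Throughout, $b\in L^1_\loc(Q;\R^d)$ and $c:Q\to\R^{N\times N}$ are Borel maps, and $u$ takes values in $\R^N$. We put $I=(-1,T)$, $\Omega=I\times\R^d$ and
\[
b(t,\cdot)=0,\qquad c(t,\cdot)=0,\qquad u(t,\cdot)=u_0\qquad\text{for } t\le0,
\]
which turns \eqref{eq:main} into an equation in $\Omega$. Solutions that agree a.e.\ are identified. We write $e_r(\gamma)=\gamma(r)$ for the evaluation of a curve at time $r$.

In our generality $b$ may have no regular Lagrangian flow, and we use a local substitute.

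\begin{definition}\label{def:bundle}
A \emph{bundle} on $[s,t]\subset[-1,T]$, $s<t$, is a finite nonnegative Borel measure $\pi$ on $C([s,t];\R^d)$ such that, for some constant $C$,
\begin{itemize}
\item[(i)] $\pi$-a.e.\ $\gamma$ is an absolutely continuous solution of $\dot\gamma=b(r,\gamma)$, with $\sup|\gamma|\le C$ and $\int_s^t|c(r,\gamma(r))|\,dr\le C$;
\item[(ii)] $(e_r)_\sharp\pi\le C\Leb d$ for all $r\in[s,t]$.
\end{itemize}
\end{definition}

By continuity it is enough to check (ii) for a.e.\ $r$. Sums of bundles, restrictions to subintervals, and measures $k\pi$ with $k\ge0$ bounded and Borel are again bundles. We denote by $\rho^\pi$ a bounded Borel function such that $(e_r)_\sharp\pi=\rho^\pi(r,\cdot)\Leb d$ for every $r\in[s,t]$ and $\rho^\pi=0$ at other times. It solves the undamped continuity equation for $r\in(s,t)$. We put $S^\pi=\{\rho^\pi>0\}$. Finally, $\Phi_\gamma(r,q)$ is the fundamental matrix of $\dot z=c(r,\gamma(r))z$ with $\Phi_\gamma(q,q)={\rm Id}$. For $N=1$ it equals $\exp\int_q^rc(\tau,\gamma(\tau))\,d\tau$.

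Our only structural assumption is the following non-branching condition.
\begin{itemize}
\item[(U)] For every bundle $\pi$ on $[s,t]$ and every $r\in(s,t)$ there is a Borel map $x\mapsto\gamma_x$ such that $\gamma=\gamma_{\gamma(r)}$ for $\pi$-a.e.\ $\gamma$.
\end{itemize}
The next proposition collects known results; the deduction is given in Section~\ref{sec:nb}.

\begin{proposition}\label{prop:classes}
Condition {\rm(U)} holds, for every $c$, in each of the following cases.
\begin{itemize}
\item[(a)] On every time interval, two nonnegative, bounded, compactly supported, weakly$^*$ continuous solutions of $\partial_t\rho+\nabla\cdot(b\rho)=0$ which agree at one time coincide. This is the case for the fields of \cite[Theorem 1.1]{cnss}.
\item[(b)] $b\in L^1((0,T);BV_\loc)$ and $\nabla\cdot b\in L^1_\loc(Q)$.
\item[(c)] $b\in L^1((0,T);BV_\loc)$.
\end{itemize}
\end{proposition}

Recall that every family of Borel sets has an essential union: a countable union of its members which contains each member up to a Lebesgue null set.

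\begin{definition}
The \emph{reachable set} $\cR\subset Q$ is the essential union of the sets $S^\pi\cap Q$, as $\pi$ ranges over the bundles on the intervals $[0,t]$, $0<t\le T$.
\end{definition}

If $c\in L^1_\loc(Q)$, then $\cR$ is the same as for $c=0$. Indeed, by (ii), $c$ is then integrable along almost every curve of every bundle of the undamped problem.

For a bundle $\pi$ on $[0,t]$, formula \eqref{eq:classical} reads
\begin{equation}\label{eq:formula}
u(r,\gamma(r))=\frac{\Phi_\gamma(r,0)\,u_0(\gamma(0))}{J_\gamma(r)},\qquad
J_\gamma(r)=\frac{\rho^\pi(0,\gamma(0))}{\rho^\pi(r,\gamma(r))},
\end{equation}
for $\Leb1\otimes\pi$-a.e.\ $(r,\gamma)$. When $\nabla\cdot b$ and $c$ are locally integrable we shall see that
\begin{equation}\label{eq:jac}
J_\gamma(r)=\exp\Big(\int_0^r\nabla\cdot b(\tau,\gamma(\tau))\,d\tau\Big).
\end{equation}

We call $\beta\in C^1(\R^N)$ \emph{admissible} if $\beta$ and $|z||\nabla\beta(z)|$ are bounded. For $N=1$ the following is the notion of solution used in \cite{ccs}.

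\begin{definition}\label{def:ren}
Let $\nabla\cdot b$ and $c$ belong to $L^1_\loc(Q)$. A measurable function $u$ is a \emph{renormalized solution} of \eqref{eq:main} if, for every admissible $\beta$,
\[
\partial_t\beta(u)+\nabla\cdot(b\beta(u))=(\nabla\cdot b)\,\beta(u)+\nabla\beta(u)\cdot\big(cu-(\nabla\cdot b)u\big)\qquad\text{in }\mathcal D'(\Omega).
\]
\end{definition}

Uniqueness is governed by the following condition.
\begin{itemize}
\item[(P)] There are $\rho\in L^\infty_\loc(Q)$, with $\rho>0$ a.e.\ and $|c|\rho\in L^1_\loc(Q)$, and nonnegative functions $a\in L^1(0,T)$ and $b_1$, with $\rho b_1\in L^1(Q)$, such that
\begin{equation}\label{eq:P}
\partial_t\rho+\nabla\cdot(b\rho)\le a(t)\rho\ \text{ in }\mathcal D'(Q),\qquad
-\frac{x\cdot b}{1+|x|^2}\le a(t)+b_1\ \text{ a.e.\ in }Q.
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:main}
Let $b\in L^1((0,T);BV_\loc(\R^d;\R^d))$ or, more generally, let {\rm(U)} hold. Assume that $\nabla\cdot b$ and $c$ belong to $L^1_\loc(Q)$, and let $u_0:\R^d\to\R^N$ be measurable.
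\begin{itemize}
\item[(i)] There is a renormalized solution $\bar u$ of \eqref{eq:main} which vanishes in $Q\setminus\cR$ and satisfies \eqref{eq:formula} for every bundle on an interval $[0,t]$.
\item[(ii)] Every renormalized solution equals $\bar u$ a.e.\ in $\cR$. There is one which differs from $\bar u$ a.e.\ in $Q\setminus\cR$.
\item[(iii)] The following are equivalent: the renormalized solution is unique; $Q\setminus\cR$ is negligible; condition {\rm(P)} holds.
\end{itemize}
\end{theorem}

Definition~\ref{def:ren} compares $u$ with the constant function $1$. To dispense with the assumptions on $\nabla\cdot b$ and $c$ we allow other reference functions.

\begin{definition}\label{def:full}
A \emph{weight} with \emph{rate} $h$ is a nonnegative $\rho\in L^\infty_\loc(\Omega)$ such that $\partial_t\rho+\nabla\cdot(b\rho)=h\rho$ in $\mathcal D'(\Omega)$, where $h:\Omega\to\R$ is Borel and $(|c|+|h|)\rho\in L^1_\loc(\Omega)$.

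A measurable function $u$ is a \emph{$\rho$-renormalized solution} of \eqref{eq:main} if $v=u/\rho$, set equal to $0$ where $\rho=0$, satisfies
\begin{equation}\label{eq:rhoren}
\partial_t(\rho\beta(v))+\nabla\cdot(b\rho\beta(v))=\rho\big[h\beta(v)+\nabla\beta(v)\cdot(cv-hv)\big]\qquad\text{in }\mathcal D'(\Omega)
\end{equation}
for every admissible $\beta$. It is a \emph{fully renormalized solution} if this holds for every weight.
\end{definition}

\begin{theorem}\label{thm:general}
Let $b\in L^1_\loc(Q;\R^d)$ and let $c:Q\to\R^{N\times N}$ be any Borel map.
\begin{itemize}
\item[(a)] If {\rm(U)} holds, then statements {\rm(i)--(iii)} of Theorem~\ref{thm:main} hold for fully renormalized solutions, for every measurable $u_0$.
\item[(b)] If {\rm(U)} holds and $\rho$ is an a.e.\ positive weight with rate $h\in L^1_\loc(\Omega)$, then every $\rho$-renormalized solution is fully renormalized.
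\item[(c)] Condition {\rm(U)} holds if and only if, for some initial datum, there is a fully renormalized solution which is nonzero a.e.\ in $\Omega$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:classes}(b) and Theorem~\ref{thm:general}(a), (b) with $\rho=1$, $h=\nabla\cdot b$. We do not claim that (U) is necessary for well-posedness in the sense of Definition~\ref{def:ren} alone.

\begin{remark}
Let $b\in L^1((0,T);BV_\loc)$ and $c\in L^1_\loc(Q)$, and suppose that the second inequality in \eqref{eq:P} holds with $b_1\in L^1(Q)$. This restricts only the inward radial part of $b$. Then (P) holds with $\rho=1$ if $\nabla\cdot b\le a(t)\Leb d$ as measures, with no condition on the negative part of the divergence. It also holds if $b$ is nearly incompressible, with $\rho$ the corresponding density. Condition (P) allows nonintegrable damping as well: for $d\ge2$, $b=(1,0,\dots,0)$ and $|c|\le|x|^{-k}$, with any $k>0$, take $\rho=\min\{1,|x_2|^k\}$.
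\end{remark}

\begin{remark}
Uniqueness can fail because of the divergence, the growth or the damping. Let $d=N=1$. For $b={\rm sign}(x)\sqrt{|x|}$ and $c=0$ one has $\cR=\{4|x|>t^2\}$. For $b=-x^3$ and $c=0$ one has $\cR=\{2tx^2<1\}$. For $b=0$ and $c=1/t$ the set $\cR$ is empty. On the other hand, for $b=-{\rm sign}(x)\sqrt{|x|}$ the problem is well posed for all $c\in L^1_\loc(Q)$, although there is no regular Lagrangian flow. In this case the solution does not record the mass which collects at the origin.
\end{remark}

\section{Transport along bundles}\label{sec:transport}

We use the superposition principle in the following form \cite[Section 3]{ac}. Suppose that probability measures $\nu_t$ on a Euclidean space solve the continuity equation on a bounded time interval, with a Borel field $W$ such that $\iint|W|\,d\nu_t\,dt<\infty$. Then there is a probability measure on absolutely continuous integral curves of $W$ whose time marginal is $\nu_t$ for a.e.\ $t$. We first derive a local version, in which $G\cup\{\infty\}$ is the one-point compactification of $G$.

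\begin{lemma}\label{lem:super}
Let $(\mu_t)_{t\in(t_0,t_1)}$ be a Borel family of nonnegative Radon measures on $\R^n$ and let $V$ be a Borel field. Assume that $\partial_t\mu+\nabla\cdot(V\mu)=0$ and that $\int_{t_0}^{t_1}\int_K(1+|V|)\,d\mu_t\,dt<\infty$ for all compact $K$. For every open ball $G\subset\R^n$ there is a finite measure $\eta$ on $C([t_0,t_1];G\cup\{\infty\})$ such that
\begin{itemize}
\item[(i)] $(e_t)_\sharp\eta=\mu_t$ on $G$ for a.e.\ $t$;
\item[(ii)] $\eta$-a.e.\ $\omega$ is an absolutely continuous solution of $\dot\omega=V(t,\omega)$ on every compact subinterval of $O_\omega=\{t:\omega(t)\in G\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing the equation with a cutoff function in space, we find $M>0$ with $\mu_t(G)\le M$ for a.e.\ $t$. Let $\psi\in C_c^\infty(\R^n)$ be positive in $G$ and zero elsewhere, and let $\Psi(y)=\psi(y)(1,y)\in\R^{1+n}$. On $G$ this map has the smooth left inverse $(w_0,w')\mapsto w'/w_0$. It identifies $G\cup\{\infty\}$ with the compact set $\Psi(G)\cup\{0\}$. Put
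\[
\nu_t=\Psi_\sharp(1_G\mu_t)+(M-\mu_t(G))\delta_0,
\]
and define $W(t,\Psi(y))=D\Psi(y)V(t,y)$ for $y\in G$, with $W=0$ elsewhere. For smooth $\varphi$ we have
\[
\int\varphi\,d\nu_t=M\varphi(0)+\int\big(\varphi\circ\Psi-\varphi(0)\big)\,d\mu_t,
\]
and $\varphi\circ\Psi-\varphi(0)$ is smooth and vanishes with its gradient outside $G$. Hence $\nu_t$ solves the continuity equation with field $W$, has mass $M$, and $W\in L^1(\nu_t\,dt)$. The superposition principle gives a measure on integral curves of $W$. By continuity almost all of them stay in $\Psi(G)\cup\{0\}$, and we pull them back by $\Psi$.
\end{proof}

\begin{definition}
Let $h:\Omega\to\R$ be Borel. A \emph{measure-valued solution with rate $h$} is a Borel family $(m_{t,x})_{(t,x)\in\Omega}$ of finite nonnegative measures on $\R^N$, whose mass $\bar m$ satisfies $\bar m\in L^\infty_\loc(\Omega)$ and $(|c|+|h|)\bar m\in L^1_\loc(\Omega)$, such that
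\begin{equation}\label{eq:mv}
\partial_tm+\nabla_x\cdot(bm)+\nabla_z\cdot\big((cz-hz)m\big)=hm\qquad\text{in }\mathcal D'(\Omega\times\R^N).
\end{equation}
\end{definition}

It is enough to test \eqref{eq:mv} with products $\phi(t,x)\beta(z)$. Thus, if $\rho$ is a weight with rate $h$, then $\rho\delta_0$ is a measure-valued solution, and so is $\rho\delta_{u/\rho}$ when $u$ is $\rho$-renormalized.

Given a measure-valued solution $m$, equation \eqref{eq:mv} shows that Lemma~\ref{lem:super} applies on $I$ to
\begin{equation}\label{eq:lift}
\mu_t=dx\,m_{t,x}(dz)\,e^\ell d\ell,\qquad V=(b,\,cz-hz,\,-h),
\end{equation}
in the variables $(x,z,\ell)\in\R^{d+N+1}$. Let $\eta$ be the measure associated with a ball $G$, and write $\omega=(\xi,\zeta,\lambda)$ on $O_\omega$. For rational $p<q$ in $I$ and $n\in\N$, restrict $\eta$ to
\begin{equation}\label{eq:piece}
\Big\{\omega:\ [p,q]\subset O_\omega,\ \int_p^q(|c|+|h|)(r,\xi(r))\,dr\le n\Big\}
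\end{equation}
and take the image under $\omega\mapsto\xi|_{[p,q]}$. Since $G$ is bounded and $\bar m$ is locally bounded, the result is a bundle. We call these countably many bundles the \emph{pieces} of $\eta$. By Lemma~\ref{lem:super}(i), $(|c|+|h|)(r,\xi(r))$ is integrable over $O_\omega$ for $\eta$-a.e.\ $\omega$. So almost every $\omega$ with $[p,q]\subset O_\omega$ belongs to \eqref{eq:piece} for large $n$.

\begin{lemma}\label{lem:transport}
Assume {\rm(U)}. Let $m$ be a measure-valued solution with rate $h$, and let $\pi$ be a bundle on $[s,t]$ such that $h$ is integrable along $\pi$-a.e.\ curve. Then, for $\pi$-a.e.\ $\gamma$ and a.e.\ $(r,r')\in(s,t)^2$,
\begin{equation}\label{eq:transport}
\frac{m_{r',\gamma(r')}}{\rho^\pi(r',\gamma(r'))}
=e^{H}\,\big(e^{-H}\Phi_\gamma(r',r)\big)_\sharp\frac{m_{r,\gamma(r)}}{\rho^\pi(r,\gamma(r))},
\qquad H=\int_r^{r'}h(\tau,\gamma(\tau))\,d\tau.
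\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ and $V$ be as in \eqref{eq:lift}. Fix $r,r'\in(s,t)$, in either order, at which Lemma~\ref{lem:super}(i) holds for all the balls $G$ of integer radius centred at the origin. Let $x\mapsto\gamma_x$ be the map given by (U) for $\pi$ at time $r$, and let $A=\{\rho^\pi(r,\cdot)>0\}$.

{\it Step 1: the lifted curves follow the bundle.} Fix $G$ and the corresponding $\eta$. Let $s<p<r<q<t$ with $p,q$ rational, and apply (U) at time $r$ to the sum of $\pi|_{[p,q]}$ and a piece of $\eta$ on $[p,q]$. The resulting map agrees with $\gamma_x|_{[p,q]}$ for $\Leb d$-a.e.\ $x\in A$, and the marginal of the piece at time $r$ is absolutely continuous. Letting the piece vary, we find that for $\eta$-a.e.\ $\omega$ with $\omega(r)=(x,z,\ell)\in G$ and $x\in A$ we have $\xi=\gamma_x$ on the component of $O_\omega\cap(s,t)$ which contains $r$. There $\zeta$ and $\lambda$ solve linear equations with integrable coefficients, so $\omega$ coincides with
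\[
Y_\tau(x,z,\ell)=\big(\gamma_x(\tau),\ e^{-H_x(\tau)}\Phi_{\gamma_x}(\tau,r)z,\ \ell-H_x(\tau)\big),
\qquad H_x(\tau)=\int_r^\tau h(\cdot,\gamma_x).
\]

{\it Step 2: comparison of the measures.} For a.e.\ $x\in A$ the curve $\tau\mapsto Y_\tau(x,z,\ell)$ is defined and continuous on all of $[s,t]$. Let $D_G$ be the set of points $(x,z,\ell)$, $x\in A$, for which it stays in $G$. A curve $\omega$ leaves every compact subset of $G$ before reaching $\infty$. By Step 1, therefore, $\omega(r')=Y_{r'}(\omega(r))$ for $\eta$-a.e.\ $\omega$ with $\omega(r)\in D_G$. It follows that $(Y_{r'})_\sharp(1_{D_G}\mu_r)\le\mu_{r'}$. Letting $G$ increase to the whole space, we get
\begin{equation}\label{eq:dom}
(Y_{r'})_\sharp\big(1_{A\times\R^{N+1}}\mu_r\big)\le\mu_{r'}.
\end{equation}
Now
\[
1_{A\times\R^{N+1}}\mu_r=\int\delta_{\gamma(r)}\otimes\frac{m_{r,\gamma(r)}}{\rho^\pi(r,\gamma(r))}\otimes e^\ell d\ell\ d\pi(\gamma),
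\]
and the image of $e^\ell d\ell$ under $\ell\mapsto\ell-H$ is $e^He^\ell d\ell$. Hence the left-hand side of \eqref{eq:dom} equals $\int\delta_{\gamma(r')}\otimes\alpha_\gamma\otimes e^\ell d\ell\,d\pi(\gamma)$, where $\alpha_\gamma$ is the right-hand side of \eqref{eq:transport}. By (U), $\gamma$ is a function of $\gamma(r')$. So \eqref{eq:dom} says that $\rho^\pi(r',\gamma(r'))\alpha_\gamma\le m_{r',\gamma(r')}$ for $\pi$-a.e.\ $\gamma$.

This is one inequality in \eqref{eq:transport}. The other follows by exchanging $r$ and $r'$, since $\Phi_\gamma(r,r')=\Phi_\gamma(r',r)^{-1}$. Fubini's theorem concludes the proof.
\end{proof}

If $\rho$ is a weight with rate $h$ and $\pi$ is as in the lemma, the choice $m=\rho\delta_0$ gives, for $\pi$-a.e.\ $\gamma$, a constant $y_\gamma\ge0$ such that
\begin{equation}\label{eq:liouville}
\frac{\rho(r,\gamma(r))}{\rho^\pi(r,\gamma(r))}=y_\gamma\exp\Big(\int_s^rh(\tau,\gamma(\tau))\,d\tau\Big)\qquad\text{for a.e.\ }r\in(s,t).
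\end{equation}
Every bundle on $[0,t]$ extends to $[-1,t]$ by taking its curves constant for negative times. Applying \eqref{eq:liouville} to the extension, with $\rho=1$ and $h=\nabla\cdot b$, we obtain \eqref{eq:jac}.

\section{Existence}\label{sec:ex}

In this section we assume (U). Both existence and uniqueness go through the following notion.

\begin{definition}
A measurable function $u:\Omega\to\R^N$ is \emph{Lagrangian} if, for every bundle $\pi$ and $\pi$-a.e.\ $\gamma$, the function $r\mapsto u(r,\gamma(r))/\rho^\pi(r,\gamma(r))$ agrees a.e.\ with a solution of $\dot z=c(r,\gamma(r))z$.
\end{definition}

This property is linear in $u$ and is not affected by changes on negligible sets.

\begin{lemma}\label{lem:lag-ren}
A Lagrangian function satisfies \eqref{eq:rhoren} for every weight and every admissible $\beta$.
\end{lemma}

\begin{proof}
Let $\rho$ be a weight with rate $h$, let $v=u/\rho$ and let $\phi\in C_c^\infty(\Omega)$. Choose $\chi\in C_c^\infty(\R)$ with $\int\chi e^\ell d\ell=1$, so that $\int\chi'e^\ell d\ell=-1$. Take a ball $G$ containing all $(x,0,\ell)$ with $x$ in the spatial support of $\phi$ and $\ell\in{\rm supp}\,\chi$. Let $\eta$ be associated with $G$ and $m=\rho\delta_0$. For $\eta$-a.e.\ $\omega$ we have $\zeta=0$ and $\rho(r,\xi(r))>0$ for a.e.\ $r\in O_\omega$.

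Along the curves of a piece $\pi$ of $\eta$ we write $v=(u/\rho^\pi)/(\rho/\rho^\pi)$. The numerator solves $\dot z=cz$, and the denominator is given by \eqref{eq:liouville} with $y_\gamma>0$. Hence, for $\eta$-a.e.\ $\omega$, the function $v(r,\xi(r))$ agrees a.e.\ in $O_\omega\cap I$ with a locally absolutely continuous solution $\tilde v$ of $\tilde v'=c\tilde v-h\tilde v$.

The function $\phi(r,\xi(r))\chi(\lambda(r))\beta(\tilde v(r))$ has compact support in $O_\omega\cap I$, so its derivative has zero integral. Integrating with respect to $\eta$ we obtain
\[
\int_\Omega\!\int_\R\rho\Big\{\chi\big[(\partial_t\phi+b\cdot\nabla\phi)\beta(v)+\phi\,\nabla\beta(v)\cdot(cv-hv)\big]-\chi'h\phi\beta(v)\Big\}e^\ell\,d\ell\,dx\,dt=0.
\]
Fubini's theorem applies because the integrand has bounded support and is bounded by a multiple of $\rho(1+|b|+|c|+|h|)$. Integration in $\ell$ gives \eqref{eq:rhoren}.
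\end{proof}

\begin{remark}
Let $N=1$. A nonnegative, locally bounded distributional solution $u$ with $cu\in L^1_\loc$ is a weight with rate $c$. By \eqref{eq:liouville} it is Lagrangian, hence fully renormalized.
\end{remark}

We next construct Lagrangian functions. If $\pi$ is a bundle on $[s,t]$, $k\ge0$ is bounded and Borel, and $r\in(s,t)$, then $k(\gamma)$ is a function of $\gamma(r)$ by (U). Therefore
\begin{equation}\label{eq:ratio}
\rho^{k\pi}(r,\gamma(r))=k(\gamma)\,\rho^\pi(r,\gamma(r))\qquad\text{for $\pi$-a.e.\ }\gamma.
\end{equation}
For $q\in I$, let $\cB_q$ be the set of bundles whose time interval contains $q$ in its interior, and let $\cR_q$ be the essential union of the sets $S^\pi$, $\pi\in\cB_q$.

\begin{lemma}\label{lem:ext}
Let $q\in I$ and let $g:\R^d\to\R^N$ be Borel. There is a Lagrangian function $u^{q,g}$, vanishing outside $\cR_q$, such that for every $\pi\in\cB_q$
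\begin{equation}\label{eq:ext}
\frac{u^{q,g}(r,\gamma(r))}{\rho^\pi(r,\gamma(r))}=\Phi_\gamma(r,q)\frac{g(\gamma(q))}{\rho^\pi(q,\gamma(q))}\qquad\text{for $\Leb1\otimes\pi$-a.e.\ }(r,\gamma).
\end{equation}
Moreover, $1_{\cR_q}$ is a.e.\ constant along almost every curve of every bundle.
\end{lemma}

\begin{proof}
{\it Step 1: definition.} Let $\pi\in\cB_q$. By (U), the conditional measures of $\Leb1\otimes\pi$ with respect to $(r,\gamma)\mapsto(r,\gamma(r))$ are Dirac masses. So \eqref{eq:ext} defines a measurable function $u^\pi$ a.e.\ on $S^\pi$.

Given $\pi,\pi'\in\cB_q$, restrict both to their common interval and let $\Lambda$ be their sum. Each of them has the form $k\Lambda$, and by \eqref{eq:ratio} the factor $k$ cancels in \eqref{eq:ext}. Thus $u^\pi=u^\Lambda=u^{\pi'}$ a.e.\ on $S^\pi\cap S^{\pi'}$. Write $\cR_q=\bigcup_nS^{\pi_n}$ with $\pi_n\in\cB_q$, and set $u^{q,g}=u^{\pi_n}$ on $S^{\pi_n}$ and $u^{q,g}=0$ elsewhere. Then \eqref{eq:ext} holds for every $\pi\in\cB_q$.

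{\it Step 2: other bundles.} Let $\sigma$ be any bundle, on an interval $[s,t]$. Fix $n$ and let $K$ be the intersection of $[s,t]$ with the interval of $\pi_n$. If $K$ has empty interior, put $Z_n=\emptyset$. Otherwise choose $p$ in the interior of $K$ and put
\[
Z_n=\{\gamma:\rho^{\pi_n}(p,\gamma(p))>0\}.
\]
By \eqref{eq:ratio}, applied to $\Lambda=\sigma|_K+\pi_n|_K$ with $k\Lambda=\pi_n|_K$, the graph of $\sigma$-a.e.\ $\gamma\notin Z_n$ is outside $S^{\pi_n}$ for a.e.\ time.

To treat the curves in $Z_n$, let $f=\min\{\rho^\sigma(p,\cdot),\rho^{\pi_n}(p,\cdot)\}$. Apply (U) at time $p$ to $\sigma$, $\pi_n$ and $\Lambda$. For a.e.\ $x$ with $f(x)>0$, the curve of $\sigma$ and the curve of $\pi_n$ through $(p,x)$ agree on $K$, so they join into a curve on the union of the two intervals. Let $\hat\pi$ be the image of $f\Leb d$ under the map which sends $x$ to this curve. Its restrictions to the two intervals are bounded by $\sigma$ and $\pi_n$, hence $\hat\pi\in\cB_q$. Moreover $\hat\pi|_{[s,t]}=k\sigma$, where $k(\gamma)=f(\gamma(p))/\rho^\sigma(p,\gamma(p))$ is positive $\sigma$-a.e.\ on $Z_n$. By \eqref{eq:ratio}, and by \eqref{eq:ext} for $\hat\pi$, the graph of $\sigma$-a.e.\ $\gamma\in Z_n$ lies in $S^{\hat\pi}$, and so in $\cR_q$, for a.e.\ time, and $u^{q,g}/\rho^\sigma$ solves $\dot z=cz$ along it.

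Almost every curve which belongs to no $Z_n$ is outside $\cR_q$ for a.e.\ time, and $u^{q,g}$ vanishes a.e.\ along it. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a), Existence]
Let $q_0=-1/2$. Bundles on $[0,t]$ extend to $[-1,t]$, and the constant curves issued from a ball form a bundle on $[-1,0]$. Hence $\cR_{q_0}=\big((-1,0)\times\R^d\big)\cup\cR$ up to a null set. Taking a Borel representative of $u_0$, put $\bar u=u^{q_0,u_0}$. This function equals $u_0$ for negative times, satisfies \eqref{eq:formula} and vanishes in $Q\setminus\cR$. It is a fully renormalized solution by Lemma~\ref{lem:lag-ren}. This proves (i).

Let $q_1,q_2,\dots$ be the rational points of $I$. Put $W_n=\cR_{q_n}\setminus\bigcup_{j<n}\cR_{q_j}$ for $n\ge0$, and $W_\infty=\Omega\setminus\bigcup_nW_n$. Every bundle belongs to some $\cB_{q_n}$. By Lemma~\ref{lem:ext}, the graph of almost every one of its curves therefore lies, for a.e.\ time, in a single $W_n$ with $n<\infty$. Fix a nonzero vector $z_0\in\R^N$, regarded as a constant function. Then
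\begin{equation}\label{eq:w}
w=1_{W_\infty}z_0+\sum_{n\ge1}1_{W_n}u^{q_n,z_0}
\end{equation}
is Lagrangian. It vanishes on $\cR_{q_0}$, and it is nonzero a.e.\ elsewhere because the matrices $\Phi_\gamma$ are invertible. Thus $\bar u+w$ is a fully renormalized solution with datum $u_0$ which differs from $\bar u$ a.e.\ in $Q\setminus\cR$. This is the second assertion of (ii).
\end{proof}

\section{Uniqueness}\label{sec:un}

Each bundle provides weights. Let $\pi$ be a bundle on $[s,t]$, and let $\theta\ge0$ be a Lipschitz function of time, compactly supported in $(s,t)$ and equal to $1$ on $[s+\eps,t-\eps]$. Then
\begin{equation}\label{eq:theta}
\theta\rho^\pi\ \text{ is a weight with rate }\ h=1_{\{\theta>0\}}\theta'/\theta,
\end{equation}
and $h=0$ on $(s+\eps,t-\eps)$. This leads to the converse of Lemma~\ref{lem:lag-ren}.

\begin{lemma}\label{lem:ren-lag}
Assume {\rm(U)}. Let $u$ be fully renormalized, or $\rho$-renormalized for one a.e.\ positive weight $\rho$ with rate $h\in L^1_\loc(\Omega)$. Then $u$ is Lagrangian.
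\end{lemma}

\begin{proof}
Suppose that $u$ is $\rho$-renormalized and that, along almost every curve of a bundle $\pi$, the rate $h$ is integrable and $\rho$ is a.e.\ positive. Apply Lemma~\ref{lem:transport} to $m=\rho\delta_{u/\rho}$. Both sides of \eqref{eq:transport} are positive multiples of Dirac masses. Comparing the masses, we see that from time $r$ to time $r'$ the ratio $\rho/\rho^\pi$ is multiplied by $e^H$. Comparing the supports, we see that $u/\rho$ is multiplied by $e^{-H}\Phi_\gamma(r',r)$. So $u/\rho^\pi$ is multiplied by $\Phi_\gamma(r',r)$, which is the Lagrangian property along $\pi$.

If $\rho>0$ a.e.\ and $h\in L^1_\loc(\Omega)$, this applies to every bundle, by Definition~\ref{def:bundle}(ii). If $u$ is fully renormalized, we apply it to the weight \eqref{eq:theta} and to $\pi|_{[s+\eps,t-\eps]}$, and let $\eps\to0$.
\end{proof}

The next lemma does not require (U).

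\begin{lemma}\label{lem:P}
The set $Q\setminus\cR$ is negligible if and only if {\rm(P)} holds.
\end{lemma}

\begin{proof}
{\it Step 1: necessity of {\rm(P)}.} Let $Q=\bigcup_nS^{\pi_n}$ up to a null set, where $\pi_n$ is a bundle on $[0,t_n]$. Each function $\rho_n=(t_n-t)_+\rho^{\pi_n}$ is bounded, satisfies $\partial_t\rho_n+\nabla\cdot(b\rho_n)\le0$ in $Q$, and has $(|b|+|c|)\rho_n\in L^1(Q)$. If $\eps_n>0$ decrease fast enough, $\rho=\sum_n\eps_n\rho_n$ has the same properties and is a.e.\ positive. Then (P) holds with $a=0$ and $b_1=|b|$.

{\it Step 2: a conservative extension.} Conversely, assume (P). After multiplying $\rho$ by $\exp(-\int_0^ta)$, we may suppose that $\kappa=-\partial_t\rho-\nabla\cdot(b\rho)$ is a nonnegative measure on $Q$. Testing with products of cutoff functions in time and space shows that $\kappa$ is finite on bounded subsets of $Q$. We let the lost mass move away in a new direction $y\in\R$:
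\[
\mu_t=\rho(t,\cdot)\Leb d\otimes\delta_0+\int_{\{s<t\}}\delta_{(x,t-s)}\,d\kappa(s,x),\qquad
V=\begin{cases}(b,0)&\text{if }y\le0,\\(0,1)&\text{if }y>0.\end{cases}
\]
For a test function $\varphi(t,x,y)$, the two parts of $\mu$ contribute $\int\varphi(s,x,0)\,d\kappa$ and its opposite to $\iint(\partial_t\varphi+V\cdot\nabla\varphi)\,d\mu_t\,dt$. So Lemma~\ref{lem:super} applies on $(0,T)$. Let $\eta$ correspond to the ball $G\subset\R^{d+1}$ of radius $R$ centred at the origin, and write $\omega=(\xi,y)$. For $\eta$-a.e.\ $\omega$, the function $y$ is nonnegative and nondecreasing on each component of $O_\omega$.

{\it Step 3: conclusion.} For rational $q\in(0,T)$ and $n\in\N$, the curves with $\omega([0,q])\subset G\cap\{y=0\}$ and $\int_0^q|c(r,\xi(r))|\,dr\le n$ project to a bundle on $[0,q]$. Since $|c|\rho\in L^1_\loc(Q)$, it follows that for $\Leb1\otimes\eta$-a.e.\ $(t,\omega)$
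\begin{equation}\label{eq:impl}
\omega([0,t])\subset G\cap\{y=0\}\quad\Longrightarrow\quad(t,\xi(t))\in\cR.
\end{equation}
Fix $R_0<R$ and consider a typical pair $(t,\omega)$ with $\omega(t)\in B_{R_0}\times\{0\}$ and $(t,\xi(t))\notin\cR$. Let $O$ be the component of $O_\omega$ containing $t$. By monotonicity $y=0$ on $O\cap[0,t]$, so \eqref{eq:impl} gives $0\notin O$. Hence $|\xi|$ tends to $R$ at the left endpoint of $O$. Integrating the derivative of $\frac12\log(1+|\xi|^2)$ over $O\cap[0,t]$ and using \eqref{eq:P}, we get
\[
F(\omega):=\int_{\{r\in O_\omega:\,y(r)=0\}}b_1(r,\xi(r))\,dr\ \ge\ L_R:=\frac12\log\frac{1+R^2}{1+R_0^2}-\|a\|_{L^1}.
\]
On the other hand $\int F\,d\eta\le\|\rho b_1\|_{L^1(Q)}$. For large $R$, therefore,
\[
\int_{((0,T)\times B_{R_0})\setminus\cR}\rho\,dx\,dt\le T\,\eta(\{F\ge L_R\})\le\frac{T\,\|\rho b_1\|_{L^1(Q)}}{L_R}.
\]
The right-hand side tends to $0$ as $R\to\infty$. Since $R_0$ is arbitrary and $\rho>0$ a.e., the set $Q\setminus\cR$ is negligible.
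\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a), Uniqueness, and of Theorem~\ref{thm:general}(b)]
A fully renormalized solution $u$ is Lagrangian by Lemma~\ref{lem:ren-lag}. Given a bundle on $[0,t]$, we extend it to $[-1,t]$ and use $u=u_0$ for negative times to obtain \eqref{eq:formula}. Hence $u=\bar u$ a.e.\ in $\cR$, which completes (ii). Statement (iii) follows from (ii) and Lemma~\ref{lem:P}. Part (b) follows from Lemmas~\ref{lem:ren-lag} and~\ref{lem:lag-ren}.
\end{proof}

\section{The non-branching condition}\label{sec:nb}

Bouchut and Crippa \cite{bc} related the renormalization property of all weak solutions to forward and backward uniqueness. Theorem~\ref{thm:general}(c) is in the same spirit, but involves a single solution. The proof shows that this solution forces an entropy of mixing to be conserved.

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
If (U) holds, take $u_0=z_0$ and the solution $\bar u+w$, with $w$ as in \eqref{eq:w}. Conversely, let $u$ be fully renormalized and a.e.\ nonzero. Put $L=\log|u|$ and $\tilde c=u\cdot cu/|u|^2$.

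{\it Step 1: conservation of entropy.} Let $g_n\in C^1(\R)$ have compactly supported derivatives, with $0\le g_n'\le1$ and $g_n(\tau)=\tau$ for $|\tau|\le n$. The function $\beta(z)=g_n(\log|z|)$, extended by continuity at $0$, is admissible. For every bundle $\pi$ on $[s,t]$, equation \eqref{eq:rhoren} with the weights \eqref{eq:theta} gives
\begin{equation}\label{eq:entropy}
\frac{d}{dr}\int\rho^\pi g_n(L-\log\rho^\pi)\,dx=\int\rho^\pi\,\tilde c\,g_n'(L-\log\rho^\pi)\,dx\qquad\text{in }\mathcal D'(s,t).
\end{equation}
Let $\pi=\pi_1+\pi_2$ be a sum of bundles, and write $\rho_i=\rho^{\pi_i}$ and $\rho=\rho_1+\rho_2$. Add the identities \eqref{eq:entropy} for $\pi_1$ and $\pi_2$ and subtract the one for $\pi$:
\begin{multline*}
\frac{d}{dr}\sum_{i=1}^2\int\rho_i\big[g_n(L-\log\rho_i)-g_n(L-\log\rho)\big]\,dx\\
=\sum_{i=1}^2\int\rho_i\,\tilde c\,\big[g_n'(L-\log\rho_i)-g_n'(L-\log\rho)\big]\,dx.
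\end{multline*}
The integrands on the left lie between $0$ and $\rho_i\log(\rho/\rho_i)\le\rho$. Those on the right are bounded by $\rho|c|$ and tend to $0$ a.e. By dominated convergence, the function
\[
D(r)=\int E\big(\rho_1(r,x),\rho_2(r,x)\big)\,dx,\qquad E(a_1,a_2)=\sum_{i=1}^2a_i\log\frac{a_1+a_2}{a_i},
\]
is a.e.\ constant in $(s,t)$.

{\it Step 2: non-branching at almost every time.} The function $E$ is continuous, concave and nonnegative on $[0,\infty)^2$, and vanishes exactly when $a_1a_2=0$. The maps $r\mapsto\rho_i(r,\cdot)$ are weakly$^*$ continuous in $L^\infty$, with supports in a fixed ball. Hence $D$ is upper semicontinuous.

Given $p\in(s,t)$ and a ball $A\subset\R^d$, let $\pi_1$ be the restriction of $\pi$ to $\{\gamma(p)\in A\}$ and let $\pi_2=\pi-\pi_1$. Then $D(p)=0$, so $D=0$ a.e.\ by Step 1 and semicontinuity. Thus, for a.e.\ $r$, the set $\{\gamma(p)\in A\}$ agrees with $\{\rho_1(r,\gamma(r))>0\}$ up to a $\pi$-null set. Countably many sets $\{\gamma(p)\in A\}$ generate the Borel $\sigma$-algebra of $C([s,t];\R^d)$. Therefore, for every bundle and a.e.\ $r$, the curve $\gamma$ is almost surely a Borel function of $\gamma(r)$.

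{\it Step 3: non-branching at every time.} Fix $p\in(s,t)$. Let $\pi_x^-$ and $\pi_x^+$ be the conditional laws of $\gamma|_{[s,p]}$ and $\gamma|_{[p,t]}$ given $\gamma(p)=x$. By concatenation, $\int\pi_x^-\otimes\pi_x^+\,\rho^\pi(p,x)\,dx$ defines a bundle on $[s,t]$. Apply Step 2 to this bundle at some time $r<p$. For $(e_p)_\sharp\pi$-a.e.\ $x$, under $\pi_x^-\otimes\pi_x^+$ the second factor is a function of the first and is independent of it. Hence $\pi_x^+$ is a Dirac mass. Taking $r>p$ gives the same for $\pi_x^-$, and (U) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
(a) The argument is that of \cite{amb}. Let $\pi_x$ be the conditional measures of a bundle $\pi$ given $\gamma(r)=x$. If they are not almost all Dirac masses, there are a time $q$ and a ball $A$ such that $k(x)=\pi_x(\{\gamma(q)\in A\})$ lies in $(0,1)$ on a set of positive $(e_r)_\sharp\pi$-measure. The two bundles
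\[
\big(1-k(\gamma(r))\big)1_{\{\gamma(q)\in A\}}\,\pi,\qquad k(\gamma(r))\,1_{\{\gamma(q)\notin A\}}\,\pi
\]
have the same nonzero density $k(1-k)\rho^\pi(r,\cdot)$ at time $r$, and mutually singular densities at time $q$. This contradicts the assumption.

(b) Let $w$ be the difference of two solutions as in (a) which agree at time $r$. We consider $w$ on one side of $r$ and extend it by zero to the other side. By Ambrosio's theorem \cite{amb},
\[
\partial_t\beta(w)+\nabla\cdot(b\beta(w))=\big(\beta(w)-w\beta'(w)\big)\nabla\cdot b
\]
for all $\beta\in C^1(\R)$. Take $\beta(z)=\sqrt{\eps^2+z^2}-\eps$, for which $|\beta-z\beta'|\le\eps$, and let $\eps\to0$. We find that $\int|w|\,dx$ is constant, hence zero. So (a) applies.

(c) We use the untangling theorem of Bianchini and Bonicatto \cite{bb}. It concerns Lagrangian representations, that is, Smirnov decompositions into integral curves defined on open time intervals. If $b\in L^1((0,T);BV_\loc)$, every Lagrangian representation of $(1,b)\Leb{d+1}$ in a cylinder $(s,t)\times B_R$ is concentrated on a set of curves any two of which either have disjoint graphs or agree on the intersection of their domains.

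Let $\pi$ be a bundle on $[s,t]$ with curves in $B_{R/2}$, normalized so that $\rho^\pi\le1$. The field $\rho^\pi(1,b)$ is divergence-free in the cylinder. Hence, adding to $\pi$ a Lagrangian representation of $(1-\rho^\pi)(1,b)\Leb{d+1}$, we obtain one of $(1,b)\Leb{d+1}$. It follows that $e_r$ is injective on a Borel set of full $\pi$-measure for every $r\in(s,t)$, which gives (U).
\end{proof}

Case (c) is the only place where we use \cite{bb}, and Theorem~\ref{thm:main} does not depend on it.

\section{Stability}\label{sec:stab}

Since Lemma~\ref{lem:transport} holds for measure-valued solutions, it also gives continuous dependence on all the data. No regularity is required of the approximating fields.

\begin{theorem}\label{thm:stab}
Let $b$, $c$, $u_0$ and $\bar u$ be as in Theorem~\ref{thm:main}. Assume that
\[
b_n\to b,\qquad\nabla\cdot b_n\to\nabla\cdot b,\qquad c_n\to c\qquad\text{in }L^1_\loc(Q),
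\]
and that $u_{0,n}\to u_0$ locally in measure. Let $u_n$ be any renormalized solution with data $b_n$, $c_n$, $u_{0,n}$. Then $u_n\to\bar u$ in measure on every bounded measurable subset of $\cR$. In particular, if {\rm(P)} holds, $u_n\to\bar u$ locally in measure in $Q$.
\end{theorem}

\begin{proof}
Every subsequence has a further subsequence along which $\delta_{u_n(t,x)}$ converges weakly$^*$, in the dual of $L^1(\Omega;C_0(\R^N))$, to a family $m_{t,x}$ of nonnegative measures of mass at most one. For compactly supported $\beta$ we can pass to the limit in Definition~\ref{def:ren}, because the coefficients converge strongly in $L^1_\loc$. So $m$ is a measure-valued solution with rate $\nabla\cdot b$, and $m_{t,x}=\delta_{u_0(x)}$ for $t<0$.

Extend a bundle on $[0,t]$ to $[-1,t]$ and apply \eqref{eq:transport} with $r<0<r'$. By \eqref{eq:jac} we have $e^H=J_\gamma(r')$, so \eqref{eq:formula} gives $m_{r',\gamma(r')}=\delta_{\bar u(r',\gamma(r'))}$. Hence $m=\delta_{\bar u}$ a.e.\ in $\cR$. For a bounded measurable set $K\subset\cR$, we test the convergence with $1_K(t,x)\,(1-|z-\bar u(t,x)|)_+$ and obtain
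\[
\int_K\min\{1,|u_n-\bar u|\}\,dx\,dt\to0.
\]
The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

By Theorem~\ref{thm:main}(ii), the set $\cR$ in this statement cannot be enlarged.

\end{document}
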